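\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cpbar}{\overline{\mathbf{CP}}^2}
\newcommand{\M}[2]{\mathcal{M}_{#1}^{#2}}
\newcommand{\B}[2]{\mathcal{B}_{#1}^{#2}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cone}{\operatorname{cone}}

\title{Instantons on the four-torus, rank stabilization, and the Nahm transform}
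\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large $n$ limit of the moduli spaces of based $SU(n)$-instantons on a flat four-torus. For each fixed charge $k\geq 2$, the limit is weakly equivalent to the space of all connections modulo gauge, that is, to $SU^4\times U^4\times BU^7$. So on the torus the conclusion of Taubes' stabilization theorem is reached without increasing the charge. At the other extreme, we give a simply connected algebraic surface whose rank stable moduli spaces are disconnected for infinitely many charges. For the main theorem we use the Nahm transform to pass to a stack of complexes on the dual torus, and we show that this stack is a model for $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

For a closed oriented Riemannian $4$-manifold $X$, write $\B{k}{SU(n)}(X)$ for the space of $SU(n)$-connections of charge $k$ modulo based gauge transformations, and $\M{k}{SU(n)}(X)$ for the subspace of instantons. The larger space has the homotopy type of a component of $\Map_*(X,BSU(n))$. Since the work of Atiyah and Jones \cite{AJ}, a basic problem has been to decide how much of its topology the instantons see (cf.\ \cite{BHMM}). Taubes \cite{T2} proved that they see all of it in the limit $k\to\infty$.

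One can instead fix $k$ and let $n$ grow by adding trivial summands. Denote the direct limits by $\M{k}{SU}(X)\subset\B{k}{SU}(X)$. Bryan and Sanders \cite{BS} gave a uniform proof of the equivalences
\[
\M{k}{SU}(S^4)\sim BU(k),\qquad \M{k}{SU}(\cpbar)\sim BU(k)\times BU(k)
\]
and of their symplectic and orthogonal analogues; the first goes back to \cite{S} and \cite{K}. They pointed out how little was known for other $X$. Santos \cite{Sa1,Sa2} has since studied connected sums of copies of $\cpbar$. All of these manifolds are simply connected and carry positive scalar curvature, and the answers depend on $k$.

We show that the flat torus behaves quite differently. For every flat metric on $T^4$,
\begin{equation}\label{eqn:main}
\M{k}{SU}(T^4)\sim\B{k}{SU}(T^4)\sim SU^4\times U^4\times BU^7\qquad\text{for every }k\geq2.
\end{equation}
Here $\sim$ denotes weak equivalence, and the first equivalence is the inclusion. Instantons of charge two already carry all of the topology. In the rank stable limit, the range in which the Atiyah--Jones map is an equivalence is infinite. There are no instantons of charge one, so \eqref{eqn:main} settles the problem for $T^4$ in every positive charge.

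The range can also be empty. We exhibit a simply connected K\"ahler surface $X$ for which
\begin{equation}\label{eqn:disc}
\M{k}{SU}(X)\text{ is disconnected for infinitely many }k.
\end{equation}
We do not obtain a description for general $X$. Nor do we treat the groups $Sp$ and $SO$, or give a range of degrees for finite $n$.

The proof of \eqref{eqn:main} begins with the Nahm transform of Mukai, Schenk, and Braam--van Baal \cite{Mu,Sc,BvB}, which exchanges rank and charge. It is well known that it also exchanges flat summands with point singularities (cf.\ \cite{Ma}). Since rank stabilization adds flat summands, we must keep these singularities together with their automorphisms. The appropriate objects are the perverse bundles of Drinfeld and Braverman--Finkelberg--Gaitsgory \cite{BFG}: monads which may degenerate at finitely many points. We prove two facts about them. Stability can be ignored in the limit, and the stack of \emph{all} perverse bundles of a fixed rank $k\geq2$ is a model for $K$-theory. The first fact combines Hamm's local Lefschetz theorem with a dimension count of the kind familiar from the work of Donaldson, Gieseker--Li and O'Grady (see \cite{HL}). The second comes from a Koszul complex, and the identification with topological $K$-theory is then a theorem of Friedlander, Haesemeyer and Walker \cite{FHW}.

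Section \ref{sec:main} states three theorems and deduces \eqref{eqn:main} from them. The following sections prove these theorems in turn. The example \eqref{eqn:disc} is in a short appendix.

\section{The main results}\label{sec:main}

\subsection{Statement of the theorems}

Let $X$ be an oriented flat four-torus. Choose a constant $2$-form $\alpha$ with rational periods and $\alpha^2>0$. Its self-dual part determines a complex structure for which the metric is K\"ahler and $\alpha$ is a positive $(1,1)$-form. We may therefore regard $X$ as an abelian surface. Let $\hat X$ be the dual abelian surface with the dual flat metric. Degrees, slopes and stability on $X$ and $\hat X$ refer to the K\"ahler classes, which need not be rational.

It is convenient to work with $U(n)$ as well. Let $\M{k}{U(n)}(X)$ be the space of anti-self-dual unitary connections on the bundle of rank $n\geq 2$ with $c_1=0$ and $c_2=k$, modulo based gauge transformations. Define $\B{k}{U(n)}(X)$ and the limits $\M{k}{U}(X)$, $\B{k}{U}(X)$ in the same way as before.

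\begin{thm}[Rank stabilization]\label{thm:main}
Let $X$ be a flat four-torus, let $k\geq2$, and let $G$ be $SU$ or $U$. Then $\M{k}{G}(X)\hookrightarrow\B{k}{G}(X)$ is a weak homotopy equivalence.
\end{thm}

A \emph{perverse bundle} on a smooth projective surface $Y$ is a perfect complex $P$ of Tor-amplitude in $[-1,1]$ which, outside a finite set, is a vector bundle placed in degree $0$. Torsion-free sheaves are examples, and so are the shifted skyscrapers $\O_y[-1]$. The vector bundle $\mathcal{H}^0(P)^{**}$ is the \emph{hull} of $P$. Let $\fP_r(Y)$ be the stack of perverse bundles of rank $r$. It is open in the stack $\Perf_r(Y)$ of perfect complexes of rank $r$. We write $|\fX|$ for the homotopy type of a stack $\fX$ (see \ref{subsec:prelim}).

For $k\geq2$ let $\fP(k,n)\subset\fP_k(\hat X)$ be the part where $c_1=0$ and $c_2=n$. For $P$ in this stack, let $\nu(P)$ be the supremum of the slopes of those subsheaves of the hull whose rank is strictly between $0$ and $k$. For $C\geq0$ put
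\[
\fP^C(k,n)=\{P\in\fP(k,n):\nu(P)<C\}.
\]
By Lemma \ref{lem:open} this is an open substack, and $\fP^0(k,n)$ consists of the perverse bundles with stable hull.

Let $\Phi:D^b(\hat X)\to D^b(X)$ be Mukai's equivalence \cite{Mu}, defined by the Poincar\'e bundle, followed by the shift $[1]$. Thus $\Phi(\O_y[-1])$ is the flat line bundle labelled by $y$, and in particular $\Phi(\O_0[-1])=\O_X$. The functor $\Phi$ takes the Chern character $(k,0,-n)$ to $(n,0,-k)$.

Theorem \ref{thm:main} follows from the next three results.

\begin{thm}[Moduli construction]\label{thm:construction}
Let $k\geq2$. There is a substack $\fN(k,n)\subset\fP(k,n)$, open in the classical topology, such that
\[
\fP^0(k,n)\subset\fN(k,n)\subset\fP^C(k,n)\quad\text{for all }C>0,
\]
and such that $\Phi^{-1}$ induces a weak equivalence
\[
EU(n)\times_{U(n)}\M{k}{U(n)}(X)\longrightarrow|\fN(k,n)|.
\]
The rank inclusion corresponds to $P\mapsto P\oplus\O_0[-1]$.
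\end{thm}

\begin{thm}[The unstable locus]\label{thm:unstable}
For $k\geq2$ and $C>0$ there is a constant $c$, independent of $n$, with the following property. If $\fP^0(k,n)\subset\fW\subset\fP^C(k,n)$ and $\fW$ is open in the classical topology, then $|\fP^0(k,n)|\to|\fW|$ is $(n-c)$-connected.
\end{thm}

\begin{thm}[Perverse bundles and $K$-theory]\label{thm:K}
For every smooth connected projective surface $Y$ and every $r\geq2$, the map $|\fP_r(Y)|\to|\Perf_r(Y)|$ is a weak equivalence.
\end{thm}

These are proved in Sections \ref{sec:construction}, \ref{sec:unstable} and \ref{sec:K}. We also need two known results on the stack $\Perf(Y)$ of all perfect complexes. Let
\[
\mathcal{T}(Y)=\coprod_r\operatorname{Mor}(Y,\operatorname{Gr}_r(\C^\infty))
\]
be the space of quotient bundles of trivial bundles, an $E_\infty$-space under direct sum. Its group completion is the semi-topological $K$-theory space of \cite{FW}.
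\begin{itemize}
\item[(K1)] The natural map $\mathcal{T}(Y)\to|\Perf(Y)|$ is a homotopy-theoretic group completion. This is due to Blanc \cite{Bl} and Antieau--Heller \cite{AH}; see \cite{G} for this formulation.
\item[(K2)] For a smooth projective surface $Y$, the map $|\Perf(Y)|\to\Map(Y,\Z\times BU)$ which classifies the topological $K$-theory class of the universal complex is injective on $\pi_0$ and bijective on all higher homotopy groups. Given (K1), this is the computation for surfaces in \cite{FHW}.
\end{itemize}

\subsection{Proof of the rank stabilization theorem}

All direct limits of homotopy types below are homotopy colimits. Adding $\O_0[-1]$ does not change the hull, so it maps $\fP^C(k,n)$ to $\fP^C(k,n+1)$. Fix $C>0$ and apply Theorem \ref{thm:unstable} to $\fW=\fN(k,n)$ and to $\fW=\fP^C(k,n)$. We find that the connectivity of $|\fN(k,n)|\to|\fP^C(k,n)|$ tends to infinity with $n$. So this map is a weak equivalence in the limit over $n$. Now let $C\to\infty$ and interchange the two limits. This shows that the first map in
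\[
\varinjlim_n|\fN(k,n)|\longrightarrow\varinjlim_n|\fP(k,n)|\longrightarrow\Map(X,BU)_k
\]
is a weak equivalence. The subscript $k$ denotes the component with $c_1=0$ and $c_2=k$, and the second map classifies $\Phi$ of the universal complex.

The equivalence $\Phi$ identifies $\Perf(\hat X)$ with $\Perf(X)$, and a class in $K^0(X)$ is determined by its Chern character. Hence, by Theorem \ref{thm:K} and (K2), the second map is a weak equivalence for each $n$. With Theorem \ref{thm:construction} we conclude that
\[
\varinjlim_n EU(n)\times_{U(n)}\M{k}{U(n)}(X)\longrightarrow
\varinjlim_n EU(n)\times_{U(n)}\B{k}{U(n)}(X)\sim\Map(X,BU)_k
\]
is a weak equivalence, since it too classifies the universal bundle. Both sides fiber over $BU$. Comparing fibers proves the theorem for $G=U$.

The determinant maps $\M{k}{U(n)}(X)$ to the torus $\hat X$ of flat line bundles, with fiber $\M{k}{SU(n)}(X)$. Tensoring with flat line bundles gives an action of $\hat X$ which covers a transitive action on the base. So the determinant is a fiber bundle. It maps to the fibration
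\[
\B{k}{SU(n)}(X)\to\B{k}{U(n)}(X)\to\Map_*(X,BU(1))_0\sim\hat X
\]
by an equivalence on the bases. This proves the theorem for $G=SU$.\qed

\medskip

The suspension of $T^4$ is a wedge of spheres and $BSU$ is a loop space, so
\[
\Map_*(T^4,BSU)\sim\prod_{j=1}^4(\Omega^jBSU)^{\binom4j}\sim SU^4\times BU^6\times U^4\times(\Z\times BU)
\]
by Bott periodicity. This gives the second equivalence in \eqref{eqn:main}.

\begin{rem}
The hypothesis $k\geq2$ cannot be weakened to $k\geq 1$. For a non-flat irreducible instanton on $X$, the number $-ch_2$ is the rank of its transform, a positive integer. An instanton of charge one would thus have exactly one non-flat summand, and that summand would have $c_1=0$. Its transform would be a line bundle with $c_1=0$ and $ch_2\neq0$, which is absurd \cite{Sc,BvB}.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} fails on every spin $4$-manifold of positive scalar curvature. By the Weitzenb\"ock argument in the appendix of \cite{BS}, minus the Dirac index is then a vector bundle of rank $k$ over $\M{k}{SU}$. Its class $c_{k+1}$ vanishes there, but not on $\B{k}{SU}$. On the torus a trivial summand has harmonic spinors of both chiralities, and this obstruction disappears.
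\end{rem}

\section{Construction of the moduli stacks}\label{sec:construction}

\subsection{Preliminaries}\label{subsec:prelim}

Our algebraic stacks are locally of finite type over $\C$. The homotopy type $|\fX|$ is the realization of the nerve of a smooth atlas, taken with the classical topology \cite{N}. The same definition applies to substacks that are open in the classical topology, and it extends to higher stacks such as $\Perf(Y)$ \cite{Bl}. The construction preserves finite products, so a morphism $\mathbf{A}^1\times\fX\to\fX'$ gives a homotopy. A map from a finite complex to $|\fX|$ factors up to homotopy through an open substack of finite type, and so does a homotopy between two such maps.

Say that a closed subset $Z$ of a scheme $U$ has \emph{depth at least $c$} if $U$ is locally defined by $q$ equations in a manifold of dimension $N$, where $\dim Z\leq N-q-c$. The equations need not be independent. The condition is preserved by smooth pullback. A closed substack has depth at least $c$ if this holds on some smooth atlas.

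\begin{lem}\label{lem:depth}
If $\fZ\subset\fX$ has depth at least $c$ and $\fW\subset\fX$ is open in the classical topology, then $|\fW\setminus\fZ|\to|\fW|$ is $(c-1)$-connected.
\end{lem}

\begin{proof}
It suffices to prove this at each level of the nerve, hence for analytic spaces $Z\subset U$. We use Hamm's theorem \cite{Ha}: the link of a germ defined by $q$ equations in $\C^M$ is $(M-q-2)$-connected. Choose a Whitney stratification of $U$ in which $Z$ is a union of strata. A normal slice to a stratum of $Z$ of dimension $i$ is defined by $q$ equations in dimension $N-i$. Its link is therefore $(c-2)$-connected. Add the strata of $Z$ to $U\setminus Z$ in order of decreasing dimension. Each step attaches the mapping cylinder of a fiber bundle with $(c-2)$-connected fibers, so each step is $(c-1)$-connected.
\end{proof}

Let $Q$ be a perfect complex of amplitude in $[-1,1]$ on a stack $\fU$, and let $\fV(Q)\to\fU$ be the stack of its sections. If locally $Q=[Q^{-1}\to Q^0\xrightarrow{d}Q^1]$, then $\fV(Q)$ is the quotient of $\{v\in Q^0:dv=0\}$ by $Q^{-1}$. The points of the fiber over $u$ are the elements of $H^0(Q_u)$.

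\begin{lem}\label{lem:linear}
Let $\fU$ be of finite type and let $b\geq0$. There is a constant $c_0$ with the following property. If $\dim H^1(Q_u)\leq b$ for all $u$, and if the closed substack $\fZ\subset\fV(Q)$ has codimension at least $c$ in every fiber, then $|\fV(Q)\setminus\fZ|\to|\fU|$ is $(c-c_0)$-connected.
\end{lem}

\begin{proof}
Scalar multiplication shows that $|\fV(Q)|\to|\fU|$ is an equivalence. Choose an affine atlas $U\subset\C^N$ of $\fU$, defined by $q$ equations. Locally on $U$ we may represent $Q$ with $\operatorname{rk}Q^1\leq b$. Then $\{dv=0\}$ is defined by at most $q+b$ equations in dimension $N+\operatorname{rk}Q^0$. The preimage of $\fZ$ has dimension at most $N+\operatorname{rk}Q^0-c$. So $\fZ$ has depth at least $c-q-b$, and Lemma \ref{lem:depth} applies.
\end{proof}

\subsection{Perverse bundles}

It is immediate from the definition that perverse bundles on $Y$ are closed under extensions, derived duals, and tensor products with line bundles. Being a perverse bundle is an open condition in families. Indeed Tor-amplitude is an open condition, and the locus where a family fails to be a bundle in degree $0$ is closed and proper over the base.

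Locally $P=[A^{-1}\to A^0\to A^1]$ with the $A^i$ free. The first map is injective. Its cokernel has projective dimension at most one and is locally free outside a finite set, so it is torsion-free. Thus $F=\mathcal{H}^0(P)$ is torsion-free, $T=\mathcal{H}^1(P)$ has finite length, and there is no other cohomology. If $G$ is the hull, we have exact triangles
\begin{equation}\label{eqn:triangles}
F\to P\to T[-1],\qquad (G/F)[-1]\to F\to G.
\end{equation}
So $P$ is an iterated extension of $G$ and of objects $\O_y[-1]$. Since $\Hom(T,F)=0$, the groups $\Ext^i(P,P)$ vanish for $i<0$. By \cite{L}, $\fP_r(Y)$ is therefore an algebraic stack. Its infinitesimal automorphisms, deformations and obstructions at $P$ lie in $\Ext^i(P,P)$ for $i=0,1,2$ respectively.

\begin{lem}\label{lem:open}
For $C\geq0$ the substack $\fP^C(k,n)$ is Zariski open. Moreover $\nu(P)<0$ if and only if the hull of $P$ is stable.
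\end{lem}

\begin{proof}
Let $h$ be the orthogonal projection of the K\"ahler class of $\hat X$ to the real N\'eron--Severi space. It defines the same slopes. By the Hodge index theorem it lies in the positive cone, which is the ample cone of an abelian surface. Define $\nu(P,h')$ in the same way for any ample real class $h'$. As a function of $h'$ it is convex and finite at rational points. Hence it is finite and continuous.

Choose a basis of rational ample classes with $h$ in the interior of the cone that they span. The degrees of subsheaves of the hull with respect to these classes are bounded above. So the subsheaves with $h$-degree above a given bound have only finitely many first Chern classes. The supremum $\nu(P)$ is thus attained, which proves the second statement.

Let $h'$ be rational. By the restriction theorems of Mehta and Ramanathan \cite[Ch.~7]{HL}, $\nu(P,h')<C$ if and only if there is a smooth curve $D$ of some class $ah'$, missing the singular points of $P$, such that all proper subbundles of $P|_D$ have slope less than $aC$. This is an open condition on $P$. Finally, by continuity and convexity, $\nu(P,h)<C$ if and only if $h$ is a convex combination of finitely many rational ample classes $h'$ with $\nu(P,h')<C$.
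\end{proof}

\subsection{Instantons and holomorphic bundles}

Call a holomorphic bundle on $X$ \emph{admissible} if it has a filtration by subbundles whose quotients are stable of degree zero. Let $\mathfrak{A}(n,k)$ be the stack of admissible bundles of rank $n$ with $c_1=0$ and $c_2=k$. Recall that a holomorphic bundle comes from an instanton if and only if it is polystable of degree zero \cite{D,UY}.

\begin{prop}\label{prop:flow}
The stack $\mathfrak{A}(n,k)$ is open, for the classical topology, in the stack of vector bundles. The map $EU(n)\times_{U(n)}\M{k}{U(n)}(X)\to|\mathfrak{A}(n,k)|$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the space of integrable unitary connections, $\mathcal{G}$ the unitary gauge group, and $\mathcal{G}^c$ its complexification. Kuranishi slices are versal analytic deformations \cite{Mi}, so $[\mathcal{A}/\mathcal{G}^c]$ is the topological stack underlying the stack of vector bundles of this type. Let $\mathcal{A}^\circ\subset\mathcal{A}$ be the admissible locus. The inclusion $\mathcal{G}\subset\mathcal{G}^c$ is a homotopy equivalence. It is therefore enough to show that $\mathcal{A}^\circ$ is open and has a $\mathcal{G}$-equivariant deformation retraction onto the instantons.

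We use three known properties of the Yang--Mills flow on a compact K\"ahler surface.
\begin{enumerate}
\item On $\mathcal{A}$ the flow exists for all time, depends continuously on its initial value, and preserves $\mathcal{G}^c$-orbits \cite{D}.
\item Along a sequence of times tending to infinity, a flow line has an Uhlenbeck limit. The holomorphic bundle of any such limit is $\operatorname{gr}(E)^{**}$, where $\operatorname{gr}(E)$ is the graded sheaf of a Harder--Narasimhan--Seshadri filtration of the initial bundle $E$ \cite{DW}. The convergence is smooth modulo gauge if no charge is lost.
\item Given a neighborhood of an instanton, every flow line starting sufficiently near that instanton stays in the neighborhood and converges to an instanton. This is the usual consequence of the \L ojasiewicz--Simon inequality at a minimum \cite{Si,Y,F}.
\end{enumerate}

If $E$ is admissible, then $\operatorname{gr}(E)^{**}$ is polystable of degree zero with $c_2=k$. By (2) the flow line has a subsequence converging smoothly, modulo gauge, to an instanton. By (3) it converges to an instanton. Conversely, suppose that the flow line converges to an instanton. By (2), $E$ is semistable and $c_2(\operatorname{gr}(E)^{**})=k=c_2(\operatorname{gr}(E))$. Hence $\operatorname{gr}(E)$ is locally free and $E$ is admissible.

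So $\mathcal{A}^\circ$ is the set of connections that flow to instantons. By (1) and (3) it is open, and the flow extends continuously to $\mathcal{A}^\circ\times[0,\infty]$. This is the required retraction.
\end{proof}

\subsection{The Nahm transform}

We recall the theorem of \cite{Sc,BvB} (see also \cite[\S3.2]{DK}). If a stable bundle of degree zero on $\hat X$ or $X$ is not a flat line bundle, then its image under $\Phi$ or $\Phi^{-1}$ is a vector bundle carrying an anti-self-dual connection. That image is polystable of degree zero.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Put $\fN(k,n)=\Phi^{-1}\mathfrak{A}(n,k)$. If $E$ is admissible, then $\Phi^{-1}E$ is an iterated extension of objects $\O_y[-1]$ and of polystable bundles of degree zero. So it is a perverse bundle with semistable hull. This gives $\fN(k,n)\subset\fP^C(k,n)$ for all $C>0$.

Conversely, let $P\in\fP^0(k,n)$. Its hull is stable of rank $k\geq2$, so it is not a flat line bundle. By \eqref{eqn:triangles}, $\Phi P$ is an iterated extension of flat line bundles and a polystable bundle of degree zero. Hence it is admissible, and $\fP^0(k,n)\subset\fN(k,n)$.

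Openness and the weak equivalence follow from Proposition \ref{prop:flow}, because $\Phi$ is an isomorphism between the stacks of complexes. The last assertion holds because $\Phi^{-1}\O_X=\O_0[-1]$.
\end{proof}

\section{The unstable locus}\label{sec:unstable}

We now prove Theorem \ref{thm:unstable}. In this section all sheaves are on $\hat X$, and $O(1)$ denotes a bound depending only on $\hat X$, $k$ and $C$. The canonical bundle and the Todd class of $\hat X$ are trivial.

\begin{lem}\label{lem:bundles}
The stack of non-stable vector bundles $G$ of rank $k$ with $c_1=0$, $c_2=n'$ and $\nu(G)<C$ has dimension at most $(2k-1)n'+O(1)$.
\end{lem}

\begin{proof}
There is an exact sequence $0\to G_1\to G\to G_2\to0$ of non-zero torsion-free sheaves with $\deg G_1\geq0$. Write
\[
ch(G_1)=(k_1,\xi,s_1),\qquad ch(G_2)=(k_2,-\xi,s_2),\qquad s_1+s_2=-n'.
\]
Every subsheaf of $G$ has degree at most $kC$. It follows that all the Harder--Narasimhan slopes of $G_1$ and $G_2$ lie in $[-k^2C,k^2C]$.

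We claim that $\dim\Hom(A,B)\leq O(1)$ whenever $A,B\in\{\O,G_1,G_2\}$. Filtering and taking double duals reduces the claim to stable bundles $A,B$ of bounded rank and slope. With respect to Hermitian--Einstein metrics, a holomorphic section $u$ of $A^*\otimes B$ satisfies $\nabla^*\nabla u=\lambda u$ with $\lambda$ bounded. Kato's inequality and Moser iteration give $\|u\|_{L^\infty}\leq O(1)\|u\|_{L^2}$, and this bounds the dimension of the space of sections.

By the claim and Serre duality, $s_i=\chi(G_i)\leq O(1)$. By the Hodge index theorem, $\xi^2\leq O(1)$. Riemann--Roch now gives
\[
\chi(G_1,G_2)=k_1s_2+k_2s_1+\xi^2=-n'+(k_1-1)s_2+(k_2-1)s_1+\xi^2\leq-n'+O(1).
\]

Deformations of the pair $G_1\subset G$ are governed by the fiber $R$ of the map $R\Hom(G,G)\to R\Hom(G_1,G_2)$; see \cite[App.~2.A]{HL}. The complex $R$ is an iterated extension of $R\Hom(G_1,G_1)$, $R\Hom(G_2,G_2)$ and $R\Hom(G_2,G_1)$. So its cohomology lies in degrees $0,1,2$, and $h^2(R)\leq O(1)$ by the claim and Serre duality. The dimension of the stack of pairs is therefore at most
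\[
h^1(R)-h^0(R)=-\chi(G,G)+\chi(G_1,G_2)+h^2(R)\leq2kn'-n'+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Let $\fZ=\fP^C(k,n)\setminus\fP^0(k,n)$. We bound its dimension by stratifying according to the data in \eqref{eqn:triangles}. A point of $\fZ$ is given by the following.
\begin{enumerate}
\item A non-stable hull $G$ with $c_2=n'$, as in Lemma \ref{lem:bundles}.
\item A subsheaf $F\subset G$ of colength $l_1$. The Quot scheme has dimension $(k+1)l_1$ \cite{EL}.
\item A sheaf $T$ of length $l_2$. These form the quotient by $GL(l_2)$ of an open subset of $\operatorname{Quot}(\O^{l_2},l_2)$, a stack of dimension $l_2$.
\item A class in $\Ext^2(T,F)$, with automorphism group $\Ext^1(T,F)$. Since $\Hom(T,F)=0$, this contributes $\chi(T,F)=kl_2$ to the dimension.
\end{enumerate}
Here $n=n'+l_1+l_2$. As $k\geq2$ we have $k+1\leq2k-1$, and so
\[
\dim\fZ\leq\max\bigl((2k-1)n'+(k+1)(l_1+l_2)\bigr)+O(1)\leq(2k-1)n+O(1).
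\]

Let $U\to\fP^C(k,n)$ be a smooth chart of relative dimension $e$. At a point over $P$, put $e_i=\dim\Ext^i(P,P)$. There $U$ has embedding dimension $N=e+e_1-e_0$ and is defined by $q=e_2$ equations. Thus
\[
N-q=e-\chi(P,P)=e+2kn.
\]
The preimage of $\fZ$ has dimension at most $e+(2k-1)n+O(1)$. So $\fZ$ has depth at least $n-O(1)$, and the theorem follows from Lemma \ref{lem:depth}.
\end{proof}

\section{Proof of the $K$-theory theorem}\label{sec:K}

Let $Y$ be a smooth connected projective surface with a very ample line bundle $\O(1)$. Fix a finite connected complex $K$, and consider the free homotopy classes
\[
N_r=[K,|\fP_r(Y)|],\qquad N_\bullet=\coprod_{r\geq0}N_r.
\]
Direct sum makes $N_\bullet$ a commutative monoid. A single perverse bundle defines an element of it, which we call a \emph{constant}. More generally, a family over a stack $\fU$ and a map $K\to|\fU|$ define an element, which we denote by the same letter as the family.

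If $P'\to P\to P''$ is an exact triangle of families and $P',P''$ are perverse bundles, then
\begin{equation}\label{eqn:add}
P=P'+P''\quad\text{in }N_\bullet.
\end{equation}
The homotopy is obtained by multiplying the connecting morphism by a parameter in $\mathbf{A}^1$.

The main point is that a trivial summand can be removed in any rank above two. We need a general position statement for this.

\begin{lem}\label{lem:general}
Let $\fU\subset\fP_r(Y)$ be open of finite type, and let $c\geq1$. For all large $m$, the following holds for every $E\in\fU$. Let $Y^\circ\subset Y$ be the complement of a finite set containing the singular points of $E$. Let $\Sigma$ be a Zariski closed subset of the total space of $E(m)^{\oplus2}|_{Y^\circ}$ with codimension at least $2$ in each fiber. Then the sections $s\in H^0(E(m))^{\oplus2}$ which meet $\Sigma$ over infinitely many points have codimension at least $c$. Moreover, $R\Gamma(E(m))$ has cohomology only in degrees $0$ and $1$, and $H^1(E(m))=H^0(\mathcal{H}^1(E)(m))$.
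\end{lem}

\begin{proof}
The sheaves $F=\mathcal{H}^0(E)$ form a bounded family. For large $m$ they therefore satisfy $H^1(F(m))=H^2(F(m))=0$, which gives the last statement. Also, for large $m$, the space $H^0(E(m))=H^0(F(m))$ maps onto the sum of the fibers at any $c$ distinct non-singular points.

Choose $2c$ curves in $|\O(1)|$ which lie in $Y^\circ$, no three having a common point. If $s$ meets $\Sigma$ over infinitely many points, then it does so along a curve. That curve meets each of the chosen ones, so it contains $c$ distinct points of their union. These $c$-tuples form a family of dimension $c$, and each imposes at least $2c$ conditions on $s$.
\end{proof}

In particular $\dim H^1(E(m))$ is bounded independently of $m$, as Lemma \ref{lem:linear} requires.

\begin{prop}\label{prop:cancel}
For $r\geq2$, addition of $\O$ is a bijection $N_r\to N_{r+1}$.
\end{prop}

\begin{proof}
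Let $\fU\subset\fP_{r+1}(Y)$ be open of finite type and let $m$ be large. Choose $f_0,f_1\in H^0(\O(m))$ with finite common zero scheme $Z$. Put $B=\O(-m)^{\oplus2}$. We have the Koszul sequence and the triangle
\[
0\to\O(-2m)\to B\xrightarrow{f}I_Z\to0,\qquad \O_Z[-1]\to I_Z\to\O.
\]
They give the relation
\begin{equation}\label{eqn:koszul}
B=\O+\O(-2m)+\O_Z[-1].
\end{equation}

Let $\fV$ be the stack of pairs $(E,s)$, with $E\in\fU$ and $s:B\to E$, such that $\cone(s)$ is a perverse bundle. The cone always has amplitude in $[-1,1]$. So the condition says that $s$ is injective on fibers outside a finite set. The non-injective maps $\C^2\to\C^{r+1}$ have codimension $r\geq2$. By Lemmas \ref{lem:general} and \ref{lem:linear}, for large $m$ the projection induces a bijection $[K,|\fV|]\to[K,|\fU|]$. Hence the formula
\[
\rho(E,s)=\cone(s)\oplus\O(-2m)\oplus\O_Z[-1]
\]
defines a map $\rho:[K,|\fU|]\to N_r$. By \eqref{eqn:add} and \eqref{eqn:koszul},
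\[
\rho(E)+\O=\cone(s)+B=E.
\]
Every element of $N_{r+1}$ comes from some $\fU$, so addition of $\O$ is surjective.

Now suppose that $P+\O=P'+\O$. Choose an open substack $\fU_0\subset\fP_r(Y)$ of finite type through which $P$ and $P'$ factor. Choose $\fU$ containing $\fU_0\oplus\O$, and so large that $P\oplus\O$ and $P'\oplus\O$ are homotopic in $|\fU|$. It suffices to prove that $\rho(P\oplus\O)=P$ for large $m$, since the same argument applies to $P'$.

We compute $\rho$ with a lift of the special form $s=(\sigma,f):B\to P\oplus\O$. At a point outside $Z$ where $P$ is a bundle, $s$ fails to be injective exactly when $f_1\sigma_0-f_0\sigma_1=0$. This condition on $\sigma$ has codimension $r\geq2$. By Lemmas \ref{lem:general} and \ref{lem:linear} applied to $\fU_0$, the map $K\to|\fU_0|$ lifts to the stack of pairs $(P,\sigma)$ for which $(P\oplus\O,s)$ lies in $\fV$. Over that stack put
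\[
R=\cone\bigl((\sigma,f):B\to P\oplus I_Z\bigr).
\]
The triangle for $I_Z$ gives a triangle
\[
\O_Z[-1]\to R\to\cone(s),
\]
so $R$ is a perverse bundle. On the other hand, the cone of $(\sigma,1):B\to P\oplus B$ is isomorphic to $P$. The Koszul sequence therefore gives a triangle
\[
\O(-2m)\to P\to R.
\]
By \eqref{eqn:add}, $P=\O(-2m)+\O_Z[-1]+\cone(s)=\rho(P\oplus\O)$.
\end{proof}

Let $N^+$ be the monoid obtained from $N_\bullet$ by inverting all constants, and let $N_r^+$ be its part of rank $r$.

\begin{lem}\label{lem:local}
For $r\geq2$ the map $N_r\to N_r^+$ is a bijection.
\end{lem}

\begin{proof}
We must show that adding a constant of rank $a$ is a bijection $N_r\to N_{r+a}$. For a line bundle this follows from Proposition \ref{prop:cancel} by twisting. Since $Y$ is connected, all the objects $\O_y[-1]$ define the same constant $p$. In \eqref{eqn:koszul} we have $\O_Z[-1]=lp$ for some $l\geq1$, and all the other terms are sums of line bundles. So addition of $lp$ is a bijection of $N_r$, and hence so is addition of $p$. Finally, every vector bundle has a filtration with torsion-free quotients of rank one. By \eqref{eqn:triangles} and \eqref{eqn:add}, every constant is then a sum of line bundles and copies of $p$.
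\end{proof}

\begin{lem}\label{lem:resolve}
For every $P\in N_\bullet$ there is a constant vector bundle $A$ such that $P+A$ is represented by a family of vector bundles.
\end{lem}

\begin{proof}
Let $P$ factor through $\fU$ of finite type, and fix $m$ as in the last statement of Lemma \ref{lem:general}. Write $T=\mathcal{H}^1(P)$. A morphism $\O(-m)^{\oplus j}[-1]\to P$ is given by $j$ elements of $H^1(P(m))=H^0(T(m))$. Its cone $P_1$ sits in a triangle
\[
P\to P_1\to\O(-m)^{\oplus j}.
\]
If these elements span $H^0(T(m))$, then $\mathcal{H}^1(P_1)=0$. The length of $T$ is bounded on $\fU$. So the fiberwise codimension of the closed locus $\mathcal{H}^1(P_1)\neq0$ tends to infinity with $j$.

Apply Lemma \ref{lem:linear} to $Q=R\Gamma(P(m))^{\oplus j}[1]$. For large $j$ it shows that $P+\O(-m)^{\oplus j}$ is represented by a family $P_1$ of amplitude in $[-1,0]$. If $P$ had amplitude in $[0,1]$, then $P_1$ is a family of vector bundles. In general the dual $P_1^\vee$ has amplitude in $[0,1]$. Apply the construction to it, and dualize again.
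\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $[K,\mathcal{T}(Y)]^+$ be the localization of the monoid $[K,\mathcal{T}(Y)]$ at its constant elements. Consider the maps
\begin{equation}\label{eqn:compare}
[K,\mathcal{T}(Y)]^+\longrightarrow N^+\longrightarrow[K,|\Perf(Y)|].
\end{equation}

We first show that the composite is bijective. In an $E_\infty$-space, the localization at a point $x$ is computed by the mapping telescope of addition of $x$, provided that the cyclic permutation of $x+x+x$ is homotopic to the identity \cite[\S5]{BE}. This holds in $\mathcal{T}(Y)$, because the permutation is joined to the identity in $U(3)$. So the group completion of $\mathcal{T}(Y)$ is a filtered homotopy colimit of copies of $\mathcal{T}(Y)$ under addition of constants. Since $K$ is finite, (K1) shows that the composite \eqref{eqn:compare} is a bijection. In particular $[K,\mathcal{T}(Y)]^+$ is a group.

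Next we show that the first map is onto. By Lemma \ref{lem:resolve}, applied also to the constants, it is enough to show that its image contains every family of vector bundles $E$. Three sections of $\O(m)$ without a common zero give an exact sequence of families of bundles
\[
0\to E\to E(m)^{\oplus3}\to E'\to0.
\]
For large $m$ the last two terms are quotients of $H^0(E(m))^{\oplus3}\otimes\O$, and the spaces $H^0(E(m))$ form a vector bundle on the parameter stack. Over $K$ that bundle is a quotient of a trivial one. So $E(m)^{\oplus3}$ and $E'$ come from maps $K\to\mathcal{T}(Y)$, and by \eqref{eqn:add} their difference is $E$.

It follows that the second map in \eqref{eqn:compare} is bijective. By Lemma \ref{lem:local},
\[
[K,|\fP_r(Y)|]\longrightarrow[K,|\Perf_r(Y)|]
\]
is a bijection for every finite connected $K$ and every $r\geq2$. Taking $K$ to be a point gives a bijection on components. Taking $K$ to be a sphere gives injectivity on homotopy groups. It also gives surjectivity: $|\Perf(Y)|$ is a group-like $H$-space, so in each of its components free and based homotopy classes of spheres agree.
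\end{proof}

\appendix
\section{A surface with disconnected rank stable moduli spaces}

Here we prove \eqref{eqn:disc}. In unbounded rank one can take direct sums of any number of copies of a rigid instanton, and these remain rigid.

\begin{prop}
There are a simply connected projective surface $X$ with a Hodge metric and an integer $k_0>0$ such that $\M{jk_0}{SU}(X)$ is disconnected for all large $j$.
\end{prop}

\begin{proof}
Let $S$ be the tautological bundle on the four-dimensional Grassmannian $\operatorname{Gr}_2(\C^4)$. Put $E_i=\operatorname{Sym}^{2i}S\otimes(\det S)^{-i}$ and $E=E_1$. Then $E$ is self-dual of rank three, and
\[
\operatorname{End}E=\O\oplus E_1\oplus E_2.
\]
Adding $(3,2,1,0)$ to the weight $(i,-i,0,0)$ of $E_i$ gives $(i+3,2-i,1,0)$. This has a repeated entry for $i=1,2$. By the Borel--Weil--Bott theorem, $E_1$ and $E_2$ have no cohomology. The bundle $E$ is stable, being an irreducible homogeneous bundle \cite{U}.

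Let $X$ be the intersection of the Grassmannian with two general hypersurfaces of a suitable large degree $d$, with the induced metric. It is simply connected, and $E|_X$ is stable by the theorem of Mehta and Ramanathan. Put $k_0=c_2(E|_X)$. Since $c_2(E)=4c_2(S)-c_1(S)^2$, we have $k_0=2d^2>0$. The Koszul resolution of $\O_X$, together with Serre duality and Serre vanishing, gives
\[
H^1(X,\O)=H^1(X,E_1)=H^1(X,E_2)=0.
\]
Hence the polystable bundle $W=(E|_X)^{\oplus j}\oplus\O^{\oplus(n-3j)}$ has $\Ext^1(W,W)=0$ for every $n\geq3j$.

The instanton on $W$ is therefore isolated modulo gauge. Its framings form an open and closed subset of $\M{jk_0}{SU(n)}(X)$. Under the rank inclusions each of these subsets is the preimage of the next, so their union is open and closed in $\M{jk_0}{SU}(X)$. For large $j$ the complement is non-empty, because it contains irreducible $SU(2)$-instantons \cite{T1}.
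\end{proof}

\end{document}
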